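\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
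\title{Linking numbers of modular knots and the Rogers dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linking number of two modular knots lying over different geodesics is $\pi^{-2}$ times a convergent series of Rogers dilogarithms, indexed by pairs of binary quadratic forms. This carries out a proposal of Simon, and it gives an arithmetic answer to a question of Ghys without symmetrizing the knots. For links weighted by genus characters, the coefficients of the series are divisor functions, with signs that record the failure of the Hasse norm principle. As a consequence, these linking numbers obey a reciprocity law in four discriminants.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

One of the best known meeting points of number theory and knot theory is a theorem of Ghys \cite{Ghys}. The unit tangent bundle of the modular surface is the complement of a trefoil in $S^3$, so each class of indefinite binary quadratic forms $Q$ determines a \emph{modular knot} $k_Q$, and Ghys showed that the linking number of $k_Q$ with the trefoil is the Rademacher symbol. By classical formulas of Meyer, Hirzebruch, and Zagier \cite{Zagier}, the sum of these linking numbers against an odd genus character is essentially a product of two class numbers. Ghys went on to ask for arithmetic and combinatorial interpretations of the linking number of two modular knots with each other.

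Combinatorial answers are available \cite{RickardsLink,Simon}. On the automorphic side, Duke, Imamo\u{g}lu, and T\'oth \cite{DIT} obtained the linking numbers of the symmetrized links $k_Q+k_{-Q}$ from modular cocycles, and Matsusaka \cite{Matsusaka} has recently constructed modular integrals for individual knots. A formula in terms of representation numbers, in the style of Gross, Kohnen, and Zagier \cite{GKZ}, is known for the symmetrized links, where it is due to Rickards \cite{RickardsInt}. However, symmetrization kills every sum against an odd character, so it loses exactly the links that appear in the class number formula above. For individual knots, Simon \cite{Simon} recovered the linking number from a finite sum over the crossings of the two geodesics, but only in a limit in which the metric degenerates. In \cite[\S 8.3]{Simon} he proposed to complete such finite sums to Poincar\'e series over all double cosets, and to look for a function of the cross-ratio for which the completed series can be understood.

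In this paper we show that the Rogers dilogarithm is such a function, and that the completed series is the linking number itself. We then compute its coefficients for genus characters of both parities.

Throughout, forms are integral and primitive, with positive non-square discriminant, and $[Q]$ is the class of $Q$ under $\Gamma:=\PSL_2(\Z)$. For $P=[a,b,c]$ and $P'=[a',b',c']$ put $\langle P,P'\rangle:=bb'-2ac'-2a'c$, and let
\[
r_{Q,Q'}(n):=\#\,\Gamma\backslash\left\{(P,P')\in[Q]\times[Q']:\ \langle P,P'\rangle=n\right\}.
\]
The Rogers dilogarithm is defined on the whole real line by
\[
\LL(x):=-\frac12\int_0^x\left(\frac{\log|1-t|}{t}+\frac{\log|t|}{1-t}\right)dt.
\]
We orient $S^3$ so that modular knots link positively (see Section \ref{sec:defs}).

\begin{theorem}\label{thm:main}
Let $Q$ and $Q'$ have discriminants $D$ and $D'$, and suppose that $Q'$ is equivalent to neither $Q$ nor $-Q$. Then
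\[
\lk\left(k_Q,k_{Q'}\right)=\frac1{\pi^2}\lim_{N\to\infty}\sum_{\substack{|n|\le N\\ n^2\neq DD'}} r_{Q,Q'}(n)\,\LL\!\left(\frac{2\sqrt{DD'}}{\sqrt{DD'}-n}\right).
\]
\end{theorem}

Let us sketch the argument. We attach to $Q$ the function $G_Q$ on the upper half-plane $\HH$ whose value at $z$ is the linking number of $k_Q$ with the circle of unit vectors at $z$. This function is $\Gamma$-invariant and locally constant, with jumps along the geodesics of the forms in $[Q]$. Stokes' theorem expresses $\lk(k_Q,k_{Q'})$ through the inner product of $G_Q$ with $G_{Q'}$ and the angles at which the two closed geodesics cross. Since the geodesic flow is mixing, the inner product can be recovered from the jumps alone, and each pair of geodesics contributes a signed volume. For a disjoint pair this volume is a dilogarithm. For a crossing pair it is a dilogarithm plus an angle, and these angles cancel the earlier ones.

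\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The principle that common perpendiculars determine linking numbers is due to Dang and Rivi\`ere \cite{DR}. For homologically trivial geodesics on a closed surface of negative curvature, they obtain the linking number by continuing a Poincar\'e series meromorphically to $s=0$, outside its region of convergence. Their theorem does not cover the modular surface, and the series in Theorem \ref{thm:main} needs no continuation. It does not, however, converge absolutely.
\item Dilogarithms were first attached to common perpendiculars by Bridgeman \cite{Bridgeman}, whose identity concerns a surface with geodesic boundary. In view of that identity we claim no originality for the guess that $\LL$ is the right function. We use his volume computation for disjoint pairs.
\end{enumerate}
\end{remarks}

We now turn to genus characters. Let $d_1,d_2,d_3,d_4$ be distinct, pairwise coprime fundamental discriminants of the same sign, where $1$ is allowed. Writing $\chi_{d_1}$ for the genus character, we define the weighted link
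\[
k_{d_1,d_2}:=\sum_{[Q]:\ \operatorname{disc}(Q)=d_1d_2}\chi_{d_1}(Q)\,k_Q,
\]
and we set
\[
\Delta:=d_1d_2d_3d_4,\qquad F:=\Q\big(\sqrt\Delta\big),\qquad H:=\Q\big(\sqrt{d_1d_2},\sqrt{d_1d_3},\sqrt{d_1d_4}\big).
\]
Then $H/F$ is biquadratic and unramified at every place. For $\nu\in F^\times$, let $s(\nu):=1$ if $\nu$ is a norm from $H$, let $s(\nu):=-1$ if $\nu$ is a norm from $H$ everywhere locally but not globally, and let $s(\nu):=0$ otherwise. For non-zero $\nu\in\OO_F$ put
\[
c(\nu):=s(\nu)\prod_{\fp}\left(1+\ord_\fp(\nu)\right),
\]
where $\fp$ runs over the primes of $F$ that split completely in $H$. Finally, let $\nu_n:=\frac12(\sqrt\Delta-n)$.

\begin{theorem}\label{thm:genus}
With this notation,
\[
\lk\left(k_{d_1,d_2},k_{d_3,d_4}\right)=\frac{2}{\pi^2}\lim_{N\to\infty}\sum_{\substack{|n|\le N\\ n\equiv\Delta\ (\mathrm{mod}\ 2)}}c(\nu_n)\,\LL\!\left(\frac{\sqrt\Delta}{\nu_n}\right).
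\]
\end{theorem}

The right-hand side does not remember how the four discriminants were paired. We therefore obtain an identity between links that belong to six different real quadratic fields.

\begin{corollary}\label{cor:reciprocity}
We have
\[
\lk\left(k_{d_1,d_2},k_{d_3,d_4}\right)=\lk\left(k_{d_1,d_3},k_{d_2,d_4}\right)=\lk\left(k_{d_1,d_4},k_{d_2,d_3}\right).
\]
\end{corollary}

Table \ref{tab:example} shows the case of the discriminants $-3,-4,-7,-11$. Each of the six products has two classes, represented by the principal form and its negative. The table lists the words in the usual generators $L,R$ that encode the principal forms $Q$ and $Q'$. The linking numbers were obtained from these words by the combinatorial formula of \cite{Simon}, so they give an independent check.

\begin{table}[ht]
\caption{An instance of Corollary \ref{cor:reciprocity}}\label{tab:example}
\begin{tabular}{|c|c|c|c|c|}
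\hline
$D,\ D'$ & words for $Q,\ Q'$ & $\lk(k_Q,k_{Q'})$ & $\lk(k_Q,k_{-Q'})$ & $\lk(k_Q-k_{-Q},\,k_{Q'}-k_{-Q'})$\\
\hline\hline
$12,\ 77$ & $R^2L,\ \ R^7L$ & $2$ & $1$ & $2$\\ \hline
$21,\ 44$ & $R^3L,\ \ R^6L^3$ & $4$ & $3$ & $2$\\ \hline
$33,\ 28$ & $R^5L^2RL^2,\ \ R^4LRL$ & $9$ & $8$ & $2$\\ \hline
\end{tabular}
\end{table}

In this example $H=\Q(\sqrt3,\sqrt7,\sqrt{11})$, and Theorem \ref{thm:genus} becomes the evaluation
\[
\lim_{N\to\infty}\sum_{|m|\le N}c\big(\sqrt{231}-m\big)\,\LL\!\left(\frac{2\sqrt{231}}{\sqrt{231}-m}\right)=\pi^2 .
\]
For even genus characters the links are symmetric, and the series collapses to a finite sum.

\begin{corollary}\label{cor:finite}
If the $d_i$ are positive, then
\[
\lk\left(k_{d_1,d_2},k_{d_3,d_4}\right)=\frac12\sum_{\substack{|n|<\sqrt\Delta\\ n\equiv\Delta\ (\mathrm{mod}\ 2)}}c(\nu_n).
\]
\end{corollary}

\begin{remark}
Corollary \ref{cor:finite} is a twisted counterpart of the formula in \cite{RickardsInt}. For positive $d_i$, Bir\'o \cite{Biro} has related twisted class numbers of pairs of forms to products of four Fourier coefficients of weight $\frac12$, in which the same kind of symmetry is visible. For negative $d_i$, it is Theorem \ref{thm:main} that connects such class numbers with linking.
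\end{remark}

Section \ref{sec:prelim} fixes our conventions and states the results that we quote. In Section \ref{sec:local} we study the functions $G_Q$, and in Section \ref{sec:pairs} we count pairs of forms. These ingredients are assembled in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}\label{sec:defs}
We describe a unit tangent vector to $\HH$ by its base point $z=x+iy$ and its argument $\phi\in\R/2\pi\Z$. The group $\Gamma$ acts freely on $T^1\HH$, and we set $Y:=\Gamma\backslash T^1\HH$. The geodesic flow $g_t$ preserves the measure $dv:=d\mu\,d\phi$, where $d\mu:=y^{-2}dx\wedge dy$, and it is mixing on $Y$. The $1$-form
\[
\alpha:=d\phi+\frac{dx}{y}
\]
descends to $Y$, vanishes along the orbits of $g_t$, and satisfies $d\alpha=d\mu$.

The map $(z,\phi)\mapsto(e^{2i\phi}E_4(z),e^{3i\phi}E_6(z))$, followed by the weighted radial projection to $S^3$, identifies $Y$ with the complement of a trefoil \cite{Ghys}. Near the trefoil, $q=e^{2\pi iz}$ and $\phi$ are smooth coordinates on $S^3$, and the trefoil is $q=0$. Linking and intersection numbers always refer to the orientation $dy\wedge dx\wedge d\phi$. If $\Sigma$ is a $2$-chain transverse to a knot $k$, then $\lk(\partial\Sigma,k)$ is the intersection number of $\Sigma$ with $k$.

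For $Q=[a,b,c]$ of discriminant $D$, let $S_Q$ be the geodesic running from $\frac{-b-\sqrt D}{2a}$ to $\frac{-b+\sqrt D}{2a}$. The knot $k_Q$ is the image in $Y$ of its unit tangent vectors, traversed once. Since $k_Q$ is compact, the number of $P\in[Q]$ for which $S_P$ meets a disc of radius $1$ is bounded independently of the disc.

Until the end of Section \ref{sec:local}, the forms $Q$ and $Q'$ are as in Theorem \ref{thm:main}. Then $\Gamma$ acts freely on $[Q]\times[Q']$, and we denote the set of orbits by $\PP$. For $(P,P')\in\PP$ the geodesics $S_P$ and $S_{P'}$ have no common endpoint, and
\[
u=u(P,P'):=\frac{\langle P,P'\rangle}{\sqrt{DD'}}\neq\pm1
\]
describes their relative position. If $|u|<1$, they cross and $u=\cos\vartheta$, where $\vartheta\in(0,\pi)$ is the angle between their directions. If $|u|>1$, they are disjoint and $|u|=\cosh\ell$, where $\ell$ is their distance. In the latter case $u>0$ exactly when a geodesic meeting both crosses them in the same sense. Only finitely many elements of $\PP$ have $|u|$ below a given bound.

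We use the following standard identities, which may be checked by differentiation from $\LL(0)=0$ and $\LL(1)=\frac{\pi^2}6$. For $0<x<1$,
\begin{equation}\label{eq:dilog}
\LL(x)+\LL(1-x)=\frac{\pi^2}6,\qquad \LL(x)+\LL\!\left(\frac1x\right)=\frac{\pi^2}3,\qquad \LL(x)+\LL\!\left(\frac{x}{x-1}\right)=0 .
\end{equation}

\subsection{The work of Bridgeman and Good}
Let $\lambda$ be the Liouville measure on unoriented geodesics. In terms of the unordered pair of endpoints $\{w_1,w_2\}$, in either the half-plane or the disc model, it is
\[
d\lambda=\frac{2\,|dw_1|\,|dw_2|}{|w_1-w_2|^2}.
\]
The measure $dv$ on $T^1\HH$ is the product of $d\lambda$ with arc length, summed over the two orientations.

Fix geodesics $S$ and $S'$, with endpoints $p_1,p_2$ and $p_1',p_2'$. For a geodesic that meets both, let $t\ge0$ be the distance between the two points of intersection. Moving its endpoints $w_1,w_2$ to $0,\infty$ shows that
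\begin{equation}\label{eq:distance}
t=|\Phi(w_1)-\Phi(w_2)|,\qquad\text{where }\ \Phi(w):=\frac12\log\left|\frac{(w-p_1)(w-p_2)}{(w-p_1')(w-p_2')}\right|.
\end{equation}

\begin{theorem}[Bridgeman \cite{Bridgeman}; see also \cite{Calegari}]\label{thm:Bridgeman}
If $S$ and $S'$ are at distance $\ell>0$, then the integral over the geodesics meeting both is
\[
\int t\,d\lambda=4\,\LL\!\left(\frac{2}{1+\cosh\ell}\right).
\]
\end{theorem}

The convergence of our series rests on the count of common perpendiculars.

\begin{theorem}[Good \cite{Good}; see also Parkkonen--Paulin \cite{PP}]\label{thm:Good}
There exist $A,\delta>0$, depending only on $Q$ and $Q'$, with the following property. Prescribe the side of $S_P$ on which $S_{P'}$ lies and the side of $S_{P'}$ on which $S_P$ lies. For each of the four choices, the number of disjoint pairs $(P,P')\in\PP$ with $\ell\le T$ is $Ae^T+O(e^{(1-\delta)T})$.
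\end{theorem}

Two of the four choices give $u>0$ and two give $u<0$. Hence
\begin{equation}\label{eq:cancel}
\sum_{\substack{(P,P')\in\PP\\ 1<|u|\le\cosh T}}\sgn(u)=O\big(e^{(1-\delta)T}\big).
\end{equation}

\subsection{The Hasse norm principle}
By Hasse's theorem, an element that is a norm everywhere locally from a quadratic extension is a global norm. For biquadratic extensions we have instead the following.

\begin{theorem}[Tate {\cite[Chapter VII, \S 11.4]{CF}}]\label{thm:Tate}
Let $H/F$ be a Galois extension of number fields with group $(\Z/2\Z)^2$, all of whose decomposition groups are cyclic. Then $N_{H/F}(H^\times)$ has index $2$ in the group of elements of $F^\times$ that are norms from $H$ everywhere locally.
\end{theorem}

\section{Locally constant functions}\label{sec:local}

For $z\in\HH$, let $f_z$ be the closed curve $\phi\mapsto(z,\phi)$, $0\le\phi\le2\pi$, in $Y$. If $z$ lies on no $S_P$ with $P\in[Q]$, we define
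\[
G_Q(z):=\lk\left(f_z,k_Q\right).
\]
We also regard $G_Q$ as a function on $Y$. The device of recording a cycle of geodesics by an invariant, locally constant function is not new. Such functions occur as local polynomials of weight $0$ in \cite{EGKR}, and as constructible functions in \cite{DR}, where linking numbers over closed surfaces are expressed by Euler characteristics.

\begin{lemma}\label{lem:jump}
The function $G_Q$ is $\Gamma$-invariant, locally constant, and bounded. Along a path, each $P\in[Q]$ contributes a jump of $+1$ when $S_P$ is crossed from left to right, and of $-1$ when it is crossed from right to left.
\end{lemma}

\begin{proof}
Invariance is clear. For a path $z(\tau)$ from $z_0$ to $z_1$, the cylinder $(\tau,\phi)\mapsto(z(\tau),\phi)$ has boundary $f_{z_1}-f_{z_0}$. It meets $k_Q$ once for each crossing of the path with some $S_P$. If $e$ is the direction of $S_P$ there, then the sign of the intersection is that of $\det(\dot z,e)$, which is positive for a crossing from left to right. This gives the jumps. In particular $G_Q$ is locally bounded, and it is constant for $y>\frac12\sqrt D$, so it is bounded.
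\end{proof}

\subsection{Linking numbers and inner products}

\begin{proposition}\label{prop:stokes}
The functions $G_Q$ and $G_{Q'}$ have integral zero over $\Gamma\backslash\HH$, and
\[
2\pi\lk\left(k_Q,k_{Q'}\right)=\int_{\Gamma\backslash\HH}G_QG_{Q'}\,d\mu+\sum_{\substack{(P,P')\in\PP\\ |u|<1}}(\pi-\vartheta).
\]
\end{proposition}

\begin{proof}
Let $k^\psi$ be the curve obtained by rotating every vector of $k_Q$ through the angle $\psi$. These curves sweep out a parametrized torus $\mathcal T$, which we orient by $d\psi\wedge d\tau$, where $\tau$ is arc length on $k_Q$. Its intersections with $k_{Q'}$ correspond bijectively to the crossing pairs in $\PP$. If $\theta\in(0,2\pi)$ is the counterclockwise angle from $S_P$ to $S_{P'}$, then the intersection occurs at $\psi=\theta$, is transverse, and has sign $-\sgn(\sin\theta)$. Therefore, for all but finitely many $\psi\in[0,2\pi]$,
\[
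\lk\big(k^\psi,k_{Q'}\big)=\lk\left(k_Q,k_{Q'}\right)-\sum_{\theta<\psi}\sgn(\sin\theta).
\]
Taking $\psi=2\pi$ shows that all the signs add up to zero. Since $\sgn(\sin\theta)(\pi-\theta)=\pi-\vartheta$, integration gives
\begin{equation}\label{eq:average}
\int_0^{2\pi}\lk\big(k^\psi,k_{Q'}\big)\,d\psi=2\pi\lk\left(k_Q,k_{Q'}\right)-\sum_{|u|<1}(\pi-\vartheta).
\end{equation}

We next evaluate the left-hand side by Stokes' theorem. For this purpose we integrate $3$-forms with respect to $dx\wedge dy\wedge d\phi$. By Lemma \ref{lem:jump}, the function $G_Q$ is locally a constant plus the sum of the indicator functions of the half-planes to the right of finitely many $S_P$. A partition of unity then shows that
\begin{equation}\label{eq:current}
\int_YG_Q\,d\Xi=\int_{\mathcal T}\Xi
\end{equation}
for every smooth $2$-form $\Xi$ on $Y$ with compact support.

Choose a closed $1$-form $\omega$ on $S^3\setminus k_{Q'}$ whose periods are the linking numbers with $k_{Q'}$. We may assume that $\omega=\pm\frac{1}{2\pi}d\zeta$ near $k_{Q'}$, in tubular coordinates $(\tau',\varrho e^{i\zeta})$ with the Seifert framing. Apply \eqref{eq:current} to
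\[
\Xi=\rho_1\rho_2\,\alpha\wedge\omega .
\]
Here $\rho_1$ is a function of $\varrho$ that increases from $0$ to $1$ on $[\epsilon,2\epsilon]$, and $\rho_2$ is a function of $y$ in the cusp that decreases from $1$ to $0$ on $[T,T+1]$.

The terms containing $d\rho_1$ and $d\rho_2$ are negligible. Indeed, $\alpha$ vanishes along $k_{Q'}$, so $\alpha(\partial_{\tau'})=O(\varrho)$, and the integral of $G_Q\,d\rho_1\wedge\alpha\wedge\omega$ is $O(\epsilon)$. In the cusp $\omega$ is smooth in $(q,\phi)$, so $\omega(\partial_x)=O(e^{-2\pi y})$ and $\omega(\partial_\phi)=O(1)$. Hence the integral of $G_Q\,d\rho_2\wedge\alpha\wedge\omega$ is $O(1/T)$.

Moreover, $|\omega|=O(1/\varrho)$ is integrable near $k_{Q'}$, both on $Y$ and on the transverse surface $\mathcal T$. We may thus let $\epsilon\to0$ and $T\to\infty$. As $d\alpha=d\mu$, and as $\alpha$ restricts to $d\psi$ on $\mathcal T$, we find that
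\[
\int_{\Gamma\backslash\HH}G_QG_{Q'}\,d\mu=\int_YG_Q\,d\mu\wedge\omega=\int_{\mathcal T}d\psi\wedge\omega=\int_0^{2\pi}\lk\big(k^\psi,k_{Q'}\big)\,d\psi .
\]
Together with \eqref{eq:average}, this is the stated formula. The same limit applied to $\int_Yd\Xi=0$ shows that $G_{Q'}$ has integral zero, and by symmetry so does $G_Q$.
\end{proof}

\subsection{A signed volume}
Let $S$ and $S'$ be oriented geodesics in relative position $u\neq\pm1$. For a geodesic meeting both, put $\varepsilon:=1$ if it crosses them in the same sense, and $\varepsilon:=-1$ otherwise. For $\eta\ge0$ define
\[
V_\eta(u):=\int\varepsilon\,t\,e^{-\eta t}\,d\lambda .
\]
This depends only on $u$ and $\eta$, because $u$ determines the pair up to an isometry of $\HH$.

\begin{lemma}\label{lem:volume}
The integral $V_0(u)$ converges absolutely, and
\[
V_0(u)=-4\,\LL\!\left(\frac2{1-u}\right)+\begin{cases}2\pi(\pi-\vartheta)&\text{if }u=\cos\vartheta,\ 0<\vartheta<\pi,\\ 0&\text{if }|u|>1.\end{cases}
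\]
\end{lemma}

\begin{proof}
If $|u|>1$, then $\varepsilon=\sgn(u)$, and the claim follows from Theorem \ref{thm:Bridgeman} and the last identity in \eqref{eq:dilog}.

Now let $u=\cos\vartheta$. In the disc model we take $S$ and $S'$ to be the diameters directed towards $1$ and $e^{i\vartheta}$. A geodesic meeting both has endpoints $e^{ia}$ and $-e^{ib}$, where either $a,b\in(0,\vartheta)$ and $\varepsilon=-1$, or $a,b\in(\vartheta,\pi)$ and $\varepsilon=1$. By \eqref{eq:distance},
\begin{equation}\label{eq:VW}
V_0(\cos\vartheta)=W(\pi-\vartheta)-W(\vartheta),
\end{equation}
where
\[
W(\vartheta):=\int_0^\vartheta\!\!\int_0^\vartheta\frac{|\varphi(a)-\varphi(b)|}{2\cos^2\frac{a-b}2}\,da\,db,\qquad \varphi(a):=\frac12\log\frac{\sin a}{\sin(\vartheta-a)} .
\]
The derivative $\varphi'(x)=\frac12(\cot x+\cot(\vartheta-x))$ is positive on $(0,\vartheta)$. We write $|\varphi(a)-\varphi(b)|$ as the integral of $\varphi'(x)$ over the points $x$ between $a$ and $b$. The pairs $(a,b)$ separated by $x$ have measure
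\[
m(x):=\int_0^x\!\!\int_x^\vartheta\frac{db\,da}{\cos^2\frac{a-b}2}=4\log\frac{\cos\frac x2\,\cos\frac{\vartheta-x}2}{\cos\frac\vartheta2}.
\]
Since $m(x)=m(\vartheta-x)$ and $m(0)=0$, we obtain the convergent integral
\[
W(\vartheta)=\int_0^\vartheta m(x)\cot x\,dx .
\]
We differentiate in $\vartheta$, using $m(\vartheta)=0$, and substitute $w=\tan\frac x2$ and $T=\tan\frac\vartheta2$. This gives
\begin{align*}
W'(\vartheta)&=2\int_0^\vartheta\left(\tan\frac\vartheta2-\tan\frac{\vartheta-x}2\right)\cot x\,dx
=2\left(1+T^2\right)\int_0^T\frac{(1-w^2)\,dw}{(1+w^2)(1+Tw)}\\
&=2\int_0^T\left(\frac{T^2-1}{1+Tw}+\frac{2(1-Tw)}{1+w^2}\right)dw
=2\vartheta+2\cot\frac\vartheta2\,\log\cos^2\frac\vartheta2 .
\end{align*}
Hence \eqref{eq:VW} yields
\[
\frac{d}{d\vartheta}V_0(\cos\vartheta)=-2\pi-2\cot\frac\vartheta2\,\log\cos^2\frac\vartheta2-2\tan\frac\vartheta2\,\log\sin^2\frac\vartheta2
=-2\pi+4\frac{d}{d\vartheta}\LL\!\left(\sin^2\frac\vartheta2\right).
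\]
As $V_0(0)=0$ and $\LL(\frac12)=\frac{\pi^2}{12}$, it follows that
\[
V_0(\cos\vartheta)=4\,\LL\!\left(\frac{1-u}2\right)-2\pi\vartheta+\frac{2\pi^2}3 .
\]
The second identity in \eqref{eq:dilog} puts this in the required form.
\end{proof}

\begin{lemma}\label{lem:uniform}
When its terms are ordered by $|u|$, the series $\sum_{\PP}V_\eta(u)$ converges uniformly for $\eta\ge0$. In particular, its sum is continuous at $\eta=0$.
\end{lemma}

\begin{proof}
Let $\ell\ge1$ and $r:=e^{-\ell}$. Take $S$ and $S'$ to be the semicircles of radii $1$ and $1/r$ about $0$. A geodesic meeting both has endpoints $a$ and $1/(rb)$ with $a,b\in(-1,1)$. By \eqref{eq:distance},
\[
V_\eta(\pm\cosh\ell)=\pm\int_{-1}^1\!\int_{-1}^1te^{-\eta t}\,\frac{2r\,da\,db}{(1-rab)^2},\qquad
t=\ell+\frac12\log\frac{(1-r^2a^2)(1-r^2b^2)}{(1-a^2)(1-b^2)} .
\]
Here $\iint t\,da\,db=O(\ell)$ and $\partial t/\partial\ell=O(1)$, while the derivative of $te^{-\eta t}$ in $t$ has absolute value at most $1$. So $V_\eta(\cosh\ell)$ and its derivative in $\ell$ are $O(\ell e^{-\ell})$, uniformly in $\eta$. Partial summation with \eqref{eq:cancel} now shows that the terms with $T<\ell\le T'$ contribute $O(Te^{-\delta T})$, uniformly in $\eta$ and $T'$. Each single term is continuous at $\eta=0$, by Lemma \ref{lem:volume} and dominated convergence.
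\end{proof}

\subsection{Recovering the inner product from the jumps}

\begin{proposition}\label{prop:mixing}
With the terms ordered by $|u|$, we have
\[
2\pi\int_{\Gamma\backslash\HH}G_QG_{Q'}\,d\mu=-\sum_{(P,P')\in\PP}V_0(u).
\]
\end{proposition}

\begin{proof}
The left-hand side is the value at $0$ of the bounded continuous function
\[
C(\tau):=\int_YG_Q(v)\,G_{Q'}(g_\tau v)\,dv .
\]
Both factors have mean zero by Proposition \ref{prop:stokes}. By mixing, $C(\tau)\to0$ as $|\tau|\to\infty$.

If the geodesic through $v\in T^1\HH$ crosses $S_P$, let $t_P(v)\in\R$ be the time of the crossing, and let $\varepsilon_P(v)=\pm1$ be the jump in Lemma \ref{lem:jump}. For $h_1\in C_c^\infty(\R)$ and almost every $v$, that lemma gives
\[
\sum_{P\in[Q]}\varepsilon_P(v)\,h_1(t_P(v))=-\int_\R h_1'(\tau)\,G_Q(g_\tau v)\,d\tau .
\]
Multiply this by the same identity for $Q'$ and a second function $h_2$, and integrate over $Y$. On the left we unfold to a sum over $\PP$ of integrals over $T^1\HH$, and integrate first along each geodesic. Setting $h(\tau):=\int h_1(x)h_2(x+\tau)\,dx$, we obtain
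\begin{equation}\label{eq:unfold}
\sum_{(P,P')\in\PP}\int\varepsilon\,\big(h(t)+h(-t)\big)\,d\lambda=-\int_\R h''(\tau)\,C(\tau)\,d\tau .
\end{equation}

The number of crossings in a unit of time is bounded. The same unfolding without signs, applied to indicator functions, therefore shows that
\[
\sum_{(P,P')\in\PP}\lambda\{T\le t\le T+1\}=O(1)
\]
uniformly in $T\ge0$. Letting $h_1$ run through an approximate identity, we see that \eqref{eq:unfold} holds for every $h\in C_c^\infty(\R)$. By smoothing and truncating, it also holds for $h(\tau)=|\tau|e^{-\eta|\tau|}$ with $\eta>0$, where $h''$ now includes a point mass $2$ at the origin. Thus
\[
2\sum_{(P,P')\in\PP}V_\eta(u)=-2C(0)-\int_\R\left(\eta^2|\tau|-2\eta\right)e^{-\eta|\tau|}\,C(\tau)\,d\tau .
\]
The last integral equals $\int(|\tau|-2)e^{-|\tau|}C(\tau/\eta)\,d\tau$, which tends to $0$ with $\eta$. The proposition now follows from Lemma \ref{lem:uniform}.
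\end{proof}

\section{Pairs of quadratic forms}\label{sec:pairs}

We use the notation of Theorem \ref{thm:genus}, with $D:=d_1d_2$ and $D':=d_3d_4$. The quadratic extensions of $F$ inside $H$ are $M_j:=F(\sqrt{d_1d_j})$ for $j=2,3,4$. We put $E:=\Q(\sqrt D)$, $E':=\Q(\sqrt{D'})$, and $M:=M_2=EE'$. A bar denotes the non-trivial automorphism of $M/F$, which restricts to conjugation on both $E$ and $E'$.

A prime of $F$ either splits completely in $H$ or splits in exactly one $M_j$. In the second case we say that it has \emph{type $j$}. For every prime $\fp$ of $F$ that splits in $M$, we fix a prime $\fP$ of $M$ above it.

\subsection{A formula for the sign}
The following description of $s(\nu)$ is essentially contained in \cite[Exercise 5]{CF}.

\begin{lemma}\label{lem:sign}
We have $s(\nu)\neq0$ if and only if $\nu$ has even order at every prime of type $2$, $3$, or $4$. In that case $\nu=\beta\bar\beta$ for some $\beta\in M$, and for any such $\beta$,
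\[
s(\nu)=\prod_{\fp\text{ of type }2}(-1)^{\ord_\fP(\beta)} .
\]
\end{lemma}

\begin{proof}
The first assertion holds because $H/F$ is unramified at all places, and $\beta$ exists by Hasse's theorem. Denote the product by $s'(\nu)$. By Hilbert's Theorem 90, any other choice of $\beta$ has the form $\beta\gamma/\bar\gamma$. This changes the product by $\prod_{\text{type }2}(-1)^{\ord_\fp(\gamma\bar\gamma)}$. As $\gamma\bar\gamma$ has even order at the primes of type $4$, this factor is the Artin symbol of $(\gamma\bar\gamma)$ in $M_3/F$, which is trivial because the ideal is principal. So $s'$ is a well-defined character on the group of everywhere local norms.

If $\nu$ is a norm from $H$, we may take $\beta\in N_{H/M}(H^\times)$. The primes $\fP$ in the product are inert in $H$, so $s'(\nu)=1$. On the other hand, choose primes $\fp_2,\fp_3$ of types $2,3$, and a prime $\fp_4$ such that $\fp_2\fp_3\fp_4=(x)$ is principal. Then $\fp_4$ has type $4$ by Artin reciprocity, and $s'(x^2)=-1$. By Theorem \ref{thm:Tate}, the kernel of $s'$ is exactly $N_{H/F}(H^\times)$.
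\end{proof}

\subsection{The twisted count}
Since $\langle P,P'\rangle\equiv\Delta\pmod2$, only $n\equiv\Delta\pmod 2$ occur. We pass from pairs of forms to ideals of $M$ by means of an $F$-valued norm form. This method is due to Howard and Yang \cite{HY} for imaginary quadratic fields, and Damm-Johnsen has considered it for real quadratic fields (see \cite{Daas}).

\begin{proposition}\label{prop:count}
For $n\equiv\Delta\pmod2$ we have
\[
\sum_{[Q],[Q']}\chi_{d_1}(Q)\,\chi_{d_3}(Q')\,r_{Q,Q'}(n)=2\,c(\nu_n),
\]
where $[Q]$ and $[Q']$ run over the classes of discriminants $D$ and $D'$.
\end{proposition}

\begin{proof}
Write $\nu:=\nu_n$. We parametrize the pairs, compute their weights, and then sum.

\smallskip
\emph{Step 1: from pairs of forms to ideals.} Consider a fractional ideal $\fa$ of $E$ and a rational number $m$ with $|m|=N(\fa)$. Call a basis $(\omega_1,\omega_2)$ of $\fa$ \emph{positive} if $\bar\omega_1\omega_2-\omega_1\bar\omega_2=m\sqrt D$. Then
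\[
P(x,y)=[a,b,c](x,y):=\frac{N(x\omega_1+y\omega_2)}{m}
\]
has discriminant $D$. Every form of discriminant $D$ arises in this way, from data that are unique up to scaling by $E^\times$. Describe $P'$ in the same way, and set
\[
\xi:=\omega_1\omega_2'-\omega_2\omega_1'\in\fa\fa' .
\]
Here $\fa\fa'=\fa\otimes_\Z\fa'$ is a fractional ideal of $M$, because $\OO_M=\OO_E\otimes\OO_{E'}$ for coprime discriminants. Using $\bar\omega_1\omega_2=\frac m2(b+\sqrt D)$, we compute
\[
\frac{\xi\bar\xi}{mm'}=ac'+a'c-\frac{bb'-\sqrt\Delta}2=\frac{\sqrt\Delta-\langle P,P'\rangle}2 .
\]

Conversely, suppose that $\xi\in\fa\fa'$ satisfies $\xi\bar\xi=mm'\nu$. Given a positive basis of $\fa$, we can write $\xi=\omega_1\omega_2'-\omega_2\omega_1'$ with unique $\omega_1',\omega_2'\in\fa'$. Comparing the coefficients of $\sqrt\Delta$ in $\xi\bar\xi$ gives $\bar\omega_1'\omega_2'-\omega_1'\bar\omega_2'=m'\sqrt{D'}$, so $(\omega_1',\omega_2')$ is a positive basis of $\fa'$. Changing the first basis by a matrix in $\SL_2(\Z)$ changes the second by the same matrix. Hence the $\Gamma$-orbits of pairs with $\langle P,P'\rangle=n$ correspond to the tuples
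\begin{equation}\label{eq:tuples}
(\fa,m,\fa',m',\xi)\quad\text{with}\quad\xi\in\fa\fa',\quad\xi\bar\xi=mm'\nu,
\end{equation}
taken modulo $E^\times\times E'^\times$.

If such a tuple exists, then $(\nu)$ is the norm of the ideal $\xi(\fa\fa')^{-1}$. Since $M/F$ is unramified at all places, $\nu$ is then a norm from $M$ by Hasse's theorem. So both sides of the proposition vanish if $\nu$ is not a norm from $M$. From now on we fix $\beta\in M$ with $\beta\bar\beta=\nu$.

\smallskip
\emph{Step 2: normalization.} The element $\gamma:=\xi/\beta$ has $\gamma\bar\gamma\in\Q$. Let $\sigma$ and $\sigma'$ generate the Galois groups of $M/E$ and $M/E'$. Then $\gamma\gamma^{\sigma\sigma'}=\gamma^\sigma\gamma^{\sigma'}$, so $\gamma/\gamma^\sigma$ is an element of $E'$ of norm $1$. By Hilbert's Theorem 90 it equals $\kappa/\kappa^\sigma$ with $\kappa\in E'^\times$, and then $\gamma/\kappa\in E^\times$. We may therefore scale \eqref{eq:tuples} so that $\xi=\beta$ and $mm'=1$. The only remaining freedom is scaling by $(\kappa,\kappa^{-1})$ with $\kappa\in\Q^\times$, which preserves the sign of $m$.

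We claim that $(\fa,\fa')\mapsto\fe:=\fa\fa'$ is a bijection from the pairs with $N(\fa)N(\fa')=1$, modulo this scaling, onto the fractional ideals of $M$ with $\fe\bar\fe=\OO_M$. Such an ideal is specified freely by its orders at the chosen primes $\fP$, so the claim can be checked at each rational prime $p$. Up to exchanging $E$ and $E'$ and numbering the primes above $p$, the cases are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ in $E$, $E'$ & exponents of $\fa$; $\fa'$ & $N(\fa)N(\fa')=1$ & orders of $\fe$ at the $\fP\mid p$\\
\hline\hline
split, split & $x_1,x_2;\ y_1,y_2$ & $x_1+x_2+y_1+y_2=0$ & $x_1+y_1,\ \ x_1+y_2$\\ \hline
ramified, split & $x;\ y_1,y_2$ & $x+y_1+y_2=0$ & $x+2y_1$\\ \hline
inert, split & $x;\ y_1,y_2$ & $2x+y_1+y_2=0$ & $x+y_1$\\ \hline
inert, inert & $x;\ y$ & $x+y=0$ & no $\fP$\\ \hline
ramified, inert & $x;\ y$ & $x+2y=0$ & no $\fP$\\ \hline
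\end{tabular}
\end{center}
In each row, a unique scaling by a power of $p$ makes $y_1$ (or $y$) zero. The last column then takes arbitrary integer values and determines the remaining exponents. This proves the claim. Thus our $\Gamma$-orbits correspond to a choice of the sign of $m$ together with an ideal $\fe$ such that $\fe\bar\fe=\OO_M$ and $\beta\in\fe$.

\smallskip
\emph{Step 3: the weights.} If $p$ is not inert in $E$, let $\chi_p$ be the common value of those symbols $\big(\frac{d_1}p\big)$, $\big(\frac{d_2}p\big)$ that are non-zero. Define $\chi_p'$ similarly from $d_3$ and $d_4$. By genus theory,
\[
\chi_{d_1}(P)=\prod_{p\text{ not inert in }E}\chi_p^{\,\ord_p(m)}
\]
if $m>0$, and there is an extra factor $\sgn(d_1)$ if $m<0$. The extra factors for $P$ and $P'$ cancel, since $mm'=1$ and $d_1d_3>0$. If $p$ is inert in $E$ or in $E'$, then $\ord_p(m)$ is even. Hence
\[
\chi_{d_1}(P)\chi_{d_3}(P')=\prod_{p\in\mathcal B}(-1)^{\ord_p(m)},
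\]
where $\mathcal B$ consists of the primes in the first two rows of the table with $\chi_p\chi_p'=-1$.

The primes of $F$ above $\mathcal B$ are precisely those of type $2$. Indeed, in the last two rows $\fp$ is inert in $M$. In the third row $\fp=(p)$ is principal, so it splits completely in $H$. In the first two rows $\fp$ has degree one and splits in $M$, and it splits in $M_3=F(\sqrt{d_1d_3})=F(\sqrt{d_2d_4})$ exactly when $\chi_p\chi_p'=1$. In these two rows the entries in the last column add up to $\ord_p(m)$ modulo $2$. We conclude that
\[
\chi_{d_1}(P)\chi_{d_3}(P')=\prod_{\fp\text{ of type }2}(-1)^{\ord_\fP(\fe)} .
\]

\smallskip
\emph{Step 4: summation.} The condition $\beta\in\fe$ holds automatically at the primes of $F$ that are inert in $M$. At a split prime it says that $j:=\ord_\fP(\beta\fe^{-1})$ lies between $0$ and $\ord_\fp(\nu)$. Taking into account the two signs of $m$, the sum in the proposition equals
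\[
2\prod_{\fp\text{ split completely in }H}\left(1+\ord_\fp(\nu)\right)\prod_{\fp\text{ of type }2}\ \sum_{j=0}^{\ord_\fp(\nu)}(-1)^{\ord_\fP(\beta)-j} .
\]
The inner sum vanishes if $\ord_\fp(\nu)$ is odd, and otherwise it equals $(-1)^{\ord_\fP(\beta)}$. At the primes of types $3$ and $4$ the order of $\nu=\beta\bar\beta$ is even. By Lemma \ref{lem:sign}, the whole expression is $2c(\nu)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:genus} and Corollaries \ref{cor:reciprocity} and \ref{cor:finite}}\label{sec:proofs}

\subsection{The two series}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:stokes} and \ref{prop:mixing} give
\[
4\pi^2\lk\left(k_Q,k_{Q'}\right)=-\sum_{(P,P')\in\PP}V_0(u)+2\pi\sum_{\substack{(P,P')\in\PP\\|u|<1}}(\pi-\vartheta).
\]
When we insert Lemma \ref{lem:volume}, the angles cancel, and we are left with
\[
\pi^2\lk\left(k_Q,k_{Q'}\right)=\sum_{(P,P')\in\PP}\LL\!\left(\frac2{1-u}\right),
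\]
the terms being ordered by $|u|$. It remains to collect the $r_{Q,Q'}(n)$ terms with $u=n/\sqrt{DD'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
The discriminants $d_1d_2$ and $d_3d_4$ are different, so Theorem \ref{thm:main} applies to every pair of classes. We multiply it by $\chi_{d_1}(Q)\chi_{d_3}(Q')$, sum over the classes, and apply Proposition \ref{prop:count}.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:reciprocity}]
The field $H$ is generated by all of the $\sqrt{d_id_j}$. Hence $\Delta$, $F$, $H$, and the function $c$ are unchanged when the $d_i$ are permuted, and the claim follows from Theorem \ref{thm:genus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
For $d_1>0$ we have $\chi_{d_1}(-Q)=\chi_{d_1}(Q)$. Replacing $Q$ by $-Q$ in Proposition \ref{prop:count} therefore shows that $c(\nu_{-n})=c(\nu_n)$. By \eqref{eq:dilog},
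\[
\LL\!\left(\frac2{1-u}\right)+\LL\!\left(\frac2{1+u}\right)=\begin{cases}\pi^2/2&\text{if }|u|<1,\\0&\text{if }|u|>1.\end{cases}
\]
Averaging the series in Theorem \ref{thm:genus} with its image under $n\mapsto-n$ gives the result.
\end{proof}

\end{document}
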